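\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\var}{\operatorname{var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Restrictions of continuous functions\\ in the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A continuous function on $[0,1]$, however irregular, has bounded variation on some closed set of Hausdorff dimension $1/2$. This was proved by Kahane and Katznelson \cite[Theorem 2.1]{KK} and, independently, by M\'ath\'e \cite{M}, who also treated measurable functions and $p$-variation. The number $1/2$ cannot be increased \cite{E,KK}, even for Brownian paths \cite{BP}, and Angel, Balka, M\'ath\'e and Peres \cite{ABMP} found the number that replaces it in each H\"older class.

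These are statements about dimension. They do not say whether the set can have \emph{positive measure} in dimension $1/2$. The construction in \cite{KK} spends some variation at every scale, and it gives up a power of the logarithm in order to make the total finite. We show that nothing need be given up, and that nothing more can be gained. Each theorem below carries the number of its subsection.

Section 1 recalls Hausdorff measures and reduces the problem to one about finite sets.

Section 2 contains the main result, theorem 2.1. By part \textbf{I}, every measurable function has bounded variation on a closed set of positive $\frac12$-dimensional measure. Part \textbf{II} gives one continuous function $F$ such that every set on which $F$ has bounded variation is covered by $O(\delta^{-1/2})$ intervals of length $\delta$, and so has finite $\frac12$-dimensional measure. The corresponding covering bound in \cite{ABMP} is $\delta^{-1/2-o(1)}$. The two parts identify all the determining functions for which the restriction theorem holds. Theorem 2.7 does the same for $\R^d$-valued functions and for $p$-variation, for all $d\ge1$ and $p>0$.

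Section 3 turns to H\"older conditions. Kahane and Katznelson obtain either exponent $\alpha$ on a set of dimension $1-\alpha$, or positive measure in dimension $1-\alpha$ with the weaker modulus $t^\alpha|\log t|^{\alpha+\varepsilon}$ \cite[section 3]{KK}. Theorem 3.1 gives the exact exponent and positive measure together. We end with two questions.

The plan of solving a discrete problem and passing to the limit is that of \cite{M}. Our solution of the discrete problem works upward from the small dyadic intervals, as in the proof of Frostman's lemma. The staircases used in part \textbf{II} of theorems 2.7 and 3.1 are those of Elekes \cite{E}, and for real-valued functions these two statements require little more than keeping track of his estimates. The new results are part \textbf{I} of all three theorems and part \textbf{II} of theorem 2.1.

\subsection*{Notations and terminology.}
For $E\subset[0,1]$, $p>0$, and $f$ with values in $\R^d$, put
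\[
\var_p(E,f)=\sup\sum_j|f(x_{j+1})-f(x_j)|^p,
\]
where $x_1<x_2<\dots$ runs over the finite increasing sequences in $E$. We write $\var$ for $\var_1$, and $f\in BV(E)$ when $\var(E,f)<\infty$. The statement $f|_E\in\Lip_\alpha$ means that $|f(x)-f(x')|\le C|x-x'|^\alpha$ for all $x,x'\in E$, with one constant $C$.

The diameter of $f(E)$ is $\osc(f,E)$, the Lebesgue measure of $E$ is $|E|$, and $N(E,\delta)$ is the least number of closed intervals of length $\delta$ that cover $E$. A property of continuous functions is \emph{typical} if it holds on a dense $G_\delta$ set for the uniform norm.

\section{Measures}

\subsection{Determining functions.}
A \emph{determining function} is a continuous nondecreasing function $h$ on $[0,1]$ that vanishes at $0$ and only there. The content $\cH^h_\infty(E)$ is the infimum of $\sum h(|J_i|)$ over the countable coverings of $E$ by intervals $J_i$. The measure $\cH^h(E)$ is the limit, as $\delta\to0$, of the same infimum with the restriction $|J_i|\le\delta$. For $h(t)=t^s$ we write $\cH^s_\infty$ and $\cH^s$. Content and measure vanish on the same sets, and
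\begin{equation}\label{cover}
\cH^h_\infty(E)\le\cH^h(E)\le\liminf_{\delta\to0}N(E,\delta)h(\delta).
\end{equation}
If a measure $\nu$ satisfies $\nu(J)\le C|J|^s$ for all intervals $J$, then $\cH^s_\infty(E)\ge\nu(E)/C$ for closed sets $E$.

\subsection{Admissible sets.}\label{adm}
The \emph{dyadic intervals of order $k$} are the intervals $[j2^{-k},(j+1)2^{-k})$, $0\le j<2^k$. Fix $s\in(0,1)$ and an integer $n\ge0$. The \emph{weight} of a finite set $S\subset[0,1)$ is $w(S)=2^{-ns}\#S$. We call $S$ \emph{admissible} (at order $n$) if
\[
w(S\cap I)\le|I|^s\quad\text{for every dyadic interval $I$ of order at most $n$.}
\]
In particular, $w(S)\le1$.

\begin{lemma}
Let $A\subset[0,1]$ be closed and $f\colon A\to\R^d$ continuous. Suppose that for every $n$ there is a set $S_n\subset A$, admissible at order $n$, with $w(S_n)\ge c>0$ and $\var_p(S_n,f)\le V$. Then there is a closed set $E\subset A$ with $\var_p(E,f)\le V$ that carries a measure $\nu$ such that
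\begin{equation}\label{frost}
\nu(E)\ge c,\qquad \nu(J)\le4|J|^s\ \text{ for all intervals $J$.}
\end{equation}
In particular, $\cH^s_\infty(E)\ge c/4$.
\end{lemma}

\begin{proof}
Let $\nu_n$ give mass $2^{-ns}$ to each point of $S_n$. Let $\nu$ be the weak-star limit of a subsequence, and $E$ its support. Then $c\le\nu(E)\le1$.

An open interval $J$ with $2^{-k-1}<|J|\le2^{-k}$ meets at most two dyadic intervals of order $k$. Hence $\nu_n(J)\le2\cdot2^{-ks}\le4|J|^s$ for $n\ge k$. This bound passes to $\nu$, and then to all intervals.

Every finite increasing sequence in $E$ is a limit of increasing sequences taken from the sets $S_n$. Since $f$ is continuous, $\var_p(E,f)\le V$.
\end{proof}

\section{Restrictions of bounded variation}

\subsection{The critical measure.}

\begin{theorem}
\textbf{I}: For every measurable $f\colon[0,1]\to\R$ there is a closed set $E$ such that $\cH^{1/2}(E)>0$ and $f\in BV(E)$. If $f$ is continuous, $E$ can be chosen with
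\[
\cH^{1/2}_\infty(E)\ge\tfrac1{64},\qquad\var(E,f)\le\osc(f,[0,1]).
\]

\textbf{II}: There is a continuous $F\colon[0,1]\to[0,1]$ such that, for every $E\subset[0,1]$ and every $\delta\in(0,1]$,
\begin{equation}\label{upper}
N(E,\delta)\le64\bigl(1+\var(E,F)\bigr)\delta^{-1/2}.
\end{equation}
In particular, $\cH^{1/2}(E)<\infty$ whenever $F\in BV(E)$.
\end{theorem}

\begin{corollary}
Let $h$ be a determining function. Every continuous real-valued function on $[0,1]$ has bounded variation on some set of positive $\cH^h$-measure if, and only if,
\[
\liminf_{t\to0}h(t)/\sqrt t>0.
\]
\end{corollary}

Indeed, if the lower limit is positive then $\cH^h$ dominates a positive multiple of $\cH^{1/2}$. If it is zero, \eqref{cover} and \eqref{upper} show that $F$ is a counterexample.

\subsection{}\label{setup}
For part \textbf{I}, take $s=1/2$ and a closed set $A$ of positive measure on which $f$ is continuous. Lusin's theorem provides one, and we take $A=[0,1]$ if $f$ is continuous. Fix $n$. Form a finite set $X$ by choosing one point of $A$ in each dyadic interval of order $n$ that meets $A$.

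For a nonempty set $S=\{x_1<\dots<x_k\}\subset X$ and $y\in\R$, let
\[
v(S,y)=|y-f(x_1)|+\var(S,f)+|f(x_k)-y|.
\]
This is the length of a trip that leaves the level $y$, visits the values of $f$ on $S$ in order, and returns. The triangle inequality gives
\begin{align}
v(S\cup S',y)&\le v(S,y)+v(S',y)\quad\text{if $\max S<\min S'$,}\label{v1}\\
v(S,y')&\le v(S,y)+2|y-y'|.\label{v2}
\end{align}
For a dyadic interval $I$ of order at most $n$, and $\rho\ge0$, define
\[
M_I(y,\rho)=\max\{w(S): \emptyset\ne S\subset X\cap I,\ S\text{ admissible},\ v(S,y)<\rho\,w(S)\},
\]
with $\max\emptyset=0$. Thus $\rho$ is the variation allowed per unit of weight.

There are finitely many sets $S$, and the inequality in the definition is strict. So $M_I$ is lower semicontinuous, and as a function of $\rho$ it is nondecreasing and left continuous. It vanishes when $\rho=0$, and when the distance from $y$ to $f(A)$ is at least $\rho/2$.

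If $I$ has order less than $n$ and its halves are $I'$ and $I''$, we write
\[
\Phi=M_{I'}+M_{I''}.
\]

\begin{lemma}
\textbf{a.} $M_I\ge\min(\Phi,\frac12|I|^s)$.

\textbf{b.} If $M_I(y,\rho)>t>0$ and $\rho'\ge\rho+2|y-y'|/t$, then $M_I(y',\rho')>t$.
\end{lemma}

\begin{proof}
\textbf{a.} Fix $(y,\rho)$ with $\Phi(y,\rho)>0$. Let $S'$ and $S''$ realize the maxima for $I'$ and $I''$, the empty set standing for a zero maximum. If $\Phi(y,\rho)\le|I|^s$, then $S'\cup S''$ is admissible, and \eqref{v1} gives $M_I(y,\rho)\ge\Phi(y,\rho)$. Otherwise one of the two sets has weight greater than $\frac12|I|^s$, and we use that set alone.

\textbf{b.} If $S$ realizes $M_I(y,\rho)$, then by \eqref{v2}
\[
v(S,y')<\rho\,w(S)+(\rho'-\rho)t\le\rho'w(S).\qedhere
\]
\end{proof}

\subsection{}\label{key}
Admissibility may force us to discard weight when two halves are joined. But this happens only when some level $y$ already has a heavy set, and that set can then serve the neighbouring levels as well. The next lemma says that the gain makes up for the loss.

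\begin{lemma}
For every dyadic interval $I$ of order at most $n$ and every $\rho\ge0$,
\begin{equation}\label{keyineq}
\int_\R M_I(y,\rho)\,dy\ge\frac\rho8\,|A\cap I|.
\end{equation}
\end{lemma}

\begin{proof}
Write $q=|I|^{1/2}$. Suppose first that $I$ has order $n$. We may assume that it meets $A$, so that $X\cap I=\{x\}$. Then $M_I(y,\rho)=q$ when $2|y-f(x)|<\rho q$, and the integral is $\rho q^2=\rho|I|$.

Now assume \eqref{keyineq}, with all values of $\rho$, for the two halves of $I$. Put
\[
r=\sup\{\rho'\ge0:\Phi(y,\rho')\le q/2\text{ for all }y\}.
\]
If $\rho\le r$, left continuity gives $\Phi(\cdot,\rho)\le q/2$. Then $M_I(\cdot,\rho)\ge\Phi(\cdot,\rho)$ by lemma \ref{setup}\,\textbf{a}, and \eqref{keyineq} follows.

If $\rho>r$, take $r'\in(r,\rho)$. By monotonicity and the case just treated,
\[
\int M_I(y,r')\,dy\ge\frac r8|A\cap I|.
\]
Since $r'>r$, lemma \ref{setup}\,\textbf{a} gives $M_I(y,r')\ge q/2$ for some $y$. So for $0<t<q/2$ the bounded set $U_t=\{y:M_I(y,r')>t\}$ is not empty. By lemma \ref{setup}\,\textbf{b}, the set $\{y:M_I(y,\rho)>t\}$ contains $U_t$ together with two open intervals of length $(\rho-r')t/2$, one to the right of $\sup U_t$ and one to the left of $\inf U_t$. Its measure is therefore at least $|U_t|+(\rho-r')t$. For $t\ge q/2$ it still contains $U_t$. Integration in $t$ gives
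\[
\int M_I(y,\rho)\,dy\ge\int M_I(y,r')\,dy+(\rho-r')\frac{q^2}8
\ge\frac r8|A\cap I|+\frac{\rho-r'}8|I|.
\]
Let $r'$ decrease to $r$.
\end{proof}

\begin{proof}[Proof of theorem 2.1, part \textbf{I}]
Let $\omega=\osc(f,A)$. If $\omega=0$, take $E=A$. Otherwise the function $M_{[0,1)}(\cdot,\omega)$ vanishes outside an interval of length $2\omega$, and its integral is at least $\omega|A|/8$. It therefore takes a value that is at least $|A|/16$. This gives, for every $n$, an admissible set $S_n\subset A$ with
\[
w(S_n)\ge|A|/16,\qquad\var(S_n,f)\le\omega\,w(S_n)\le\omega.
\]
Lemma \ref{adm} yields a closed set $E$ with $\cH^{1/2}_\infty(E)\ge|A|/64$ and $\var(E,f)\le\omega$.
\end{proof}

\subsection{}\label{words}
Part \textbf{II} rests on the pattern
\[
e(0)=0,\quad e(1)=1,\quad e(2)=-1,\quad e(3)=0.
\]
For a finite or infinite word $a=a_1a_2\dots$ in the letters $0,1,2,3$, put $z(a)=\sum_j2^{-j}e(a_j)$. Words of the same length are ordered lexicographically.

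\begin{lemma}
Let $a^1<\dots<a^m$ be words of length $k$, with $m\ge1$, and let $z_j=z(a^j)$. Then
\begin{equation}\label{wordineq}
2^{1-k}m+|z_1|+|z_m|-\sum_{j<m}|z_{j+1}-z_j|\le2.
\end{equation}
\end{lemma}

\begin{proof}
For $k=0$ there is equality. For $k\ge1$, group the words by their first letter. Let the letters that occur be $i_1<\dots<i_g$, and put $c_l=e(i_l)/2$. Suppose that the $l$-th group has $m_l$ words, and that along it the function $z$ starts at $u_l$, ends at $u'_l$ and has variation $V_l$. Apply the induction hypothesis to these words with the first letter removed, and divide by $2$:
\[
2^{1-k}m_l+|u_l-c_l|+|u'_l-c_l|-V_l\le1.
\]
Add these inequalities, and use
\[
|u_{l+1}-u'_l|\ge|c_{l+1}-c_l|-|u'_l-c_l|-|u_{l+1}-c_{l+1}|,
\]
together with $|z_1|\le|c_1|+|u_1-c_1|$ and $|z_m|\le|c_g|+|u'_g-c_g|$. We find that the left-hand side of \eqref{wordineq} is at most
\[
g+|c_1|+|c_g|-\sum_{l<g}|c_{l+1}-c_l|.
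\]
This number is $1$ when the set of first letters is $\{0\}$ or $\{3\}$. It is $2$ for each of the other thirteen nonempty sets.
\end{proof}

\subsection{The function $F$.}
We place $z$ on a Cantor set with very short gaps, and fill each gap with an affine copy of the whole function.

Let $\gamma_k=256^{-k-1}$ and $K_\emptyset=[\gamma_0,1-\gamma_0]$. The intervals $(0,\gamma_0)$ and $(1-\gamma_0,1)$ are the \emph{gaps of order $0$}. Given $K_a$, for a word $a$ of length $k-1$, remove from it three open intervals of length $\gamma_k$, the \emph{gaps of order $k$}, so as to leave four closed intervals of equal length. Name these $K_{a0},\dots,K_{a3}$ from left to right. There is room for this at every step, because $2\gamma_0+\sum_{k\ge1}3\cdot4^{k-1}\gamma_k<1$. If $a$ has length $k$ then $|K_a|\le4^{-k}$, and there are at most $2\cdot4^k$ gaps of order $k$.

The points of the resulting Cantor set $K$ correspond to the infinite words. At the point that corresponds to $a$, set $F=(1+z(a))/2$. Set also $F(0)=0$ and $F(1)=1$. This defines a continuous function from $K\cup\{0,1\}$ to $[0,1]$, equal to $(1+z(a))/2$ at both ends of $K_a$. Its increment $\Delta_G$ across a gap $G$ of order $k$ satisfies
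\begin{equation}\label{incr}
2^{-k-1}\le|\Delta_G|\le\min(2^{-k},\tfrac12).
\end{equation}
We extend $F$ by requiring, for every gap $G=(u,u+\gamma_k)$,
\begin{equation}\label{self}
F(u+\gamma_kx)=F(u)+\Delta_GF(x),\qquad0\le x\le1.
\end{equation}
To see that this is possible, consider the complete metric space of continuous functions $[0,1]\to[0,1]$ that have the prescribed values on $K\cup\{0,1\}$. The right-hand side of \eqref{self} defines a map of this space into itself, since the new function is continuous on each closed gap and stays there between its values at the two ends. By \eqref{incr} the map is a contraction, and $F$ is its fixed point.

For a word $a$ of length $k$ we have
\begin{equation}\label{dev}
|2F(x)-1-z(a)|\le2^{-k},\qquad x\in K_a.
\end{equation}
This is clear on $K\cap K_a$, and so it holds on the gaps in $K_a$ too.

\subsection{}
\begin{proof}[Proof of theorem 2.1, part \textbf{II}]
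Let $V=\var(E,F)<\infty$. Denote by $m_k$ the number of words $a$ of length $k$ such that $K_a$ meets $E$. We claim that
\begin{equation}\label{count}
m_k\le2^{k+2}(1+V).
\end{equation}
For each such word choose $x_a\in K_a\cap E$. Divide the words into two classes, according to whether $2F(x_a)-1-z(a)$ is positive or not. By \eqref{dev}, within a class these numbers differ from one another by at most $2^{-k}$. So the variation of $z$ along a class of $m$ words is at most $2V+2^{-k}m$. Lemma \ref{words} gives $2^{1-k}m\le2+2V+2^{-k}m$, that is, $m\le2^{k+1}(1+V)$. This proves \eqref{count}.

We prove \eqref{upper}, for all sets $E$ at once, in the ranges $256^{-j-1}<\delta\le256^{-j}$, by induction on $j\ge0$. Let $n\ge0$ be the least integer with $4^{-n}\le\delta$, so that $2^n<2\delta^{-1/2}$. The intervals $K_a$ with $a$ of length $n$, and the closed gaps of order at most $n$, cover $[0,1]$. By \eqref{count}, the number of them that meet $E$ is at most
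\[
m_n+2+3\sum_{k<n}m_k\le2^{n+4}(1+V)\le32(1+V)\delta^{-1/2}.
\]
All of them have length at most $\delta$, except the gaps with $\gamma_k>\delta$. When $j=0$ there are no such gaps, and we are done.

Let $G=(u,u+\gamma_k)$ be a gap with $\gamma_k>\delta$, and put $E'=\{x\in[0,1]:u+\gamma_kx\in E\}$. By \eqref{incr} and \eqref{self}, $\var(E',F)\le2^{k+1}V$. Since $256\delta\le\delta/\gamma_k<1$, the induction hypothesis applies, and
\[
N(E\cap\overline G,\delta)=N(E',\delta/\gamma_k)\le64\cdot2^{k+1}(1+V)\gamma_k^{1/2}\delta^{-1/2}.
\]
The sum over all these gaps is at most
\[
64(1+V)\delta^{-1/2}\sum_{k\ge0}2\cdot4^k\cdot2^{k+1}\cdot16^{-k-1}=32(1+V)\delta^{-1/2}.
\]
The two contributions add up to \eqref{upper}.
\end{proof}

\subsection{$\R^d$-valued functions and $p$-variation.}

\begin{theorem}
Let $d\ge1$, $p>0$, and $s=p/(p+d)$.

\textbf{I}: For every measurable $f\colon[0,1]\to\R^d$ there is a closed set $E$ such that $\cH^s(E)>0$ and $\var_p(E,f)<\infty$.

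\textbf{II}: Let $h$ be a determining function with $\liminf_{t\to0}h(t)/t^s=0$. For a typical continuous $F\colon[0,1]\to\R^d$, every set $E$ with $\var_p(E,F)<\infty$ has $\cH^h(E)=0$.
\end{theorem}

The dimension $s$ was obtained for $p=1$ in \cite[subsection 2.6]{KK}, and for $d=1$ in \cite[Theorem 5.2]{M}.

Put $\theta=\min(p,1)$, $P=p/\theta$ and $D=d/\theta$, so that $P,D\ge1$ and $s=P/(P+D)$. We give $\R^d$ the metric $\dist(y,y')=|y-y'|^\theta$. Let $\lambda$ be the multiple of Lebesgue measure for which the balls of radius $r$ in this metric have measure $r^D$.

Choose $A$, $n$ and $X$ as in \ref{setup}. Define $v(S,y)^P$ to be the maximum, over $k\ge1$ and $x_1<\dots<x_k$ in $S$, of
\[
2^{P-1}\dist(y,f(x_1))^P+\sum_{j<k}\dist(f(x_j),f(x_{j+1}))^P+2^{P-1}\dist(f(x_k),y)^P.
\]
Then $v(S,y)^P\ge\var_p(S,f)$. Also $v(S,y)\ge2\dist(y,f(S))$, with equality when $S$ is a single point. The inequality $(a+b)^P\le2^{P-1}(a^P+b^P)$ shows that \eqref{v1} holds with $v^P$ in place of $v$. Minkowski's inequality shows that \eqref{v2} holds with $\dist(y,y')$ in place of $|y-y'|$.

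Define $M_I$ and $\Phi$ as before, with the present value of $s$ and with the condition
\[
v(S,y)<\rho\,w(S)^{1/P}.
\]
The properties of $M_I$ listed in \ref{setup} remain true, and so does lemma \ref{setup}\,\textbf{a}, with the same proofs. Lemma \ref{setup}\,\textbf{b} now reads
\begin{equation}\label{cone}
M_I(y,\rho)>t>0,\quad\rho'\ge\rho+2t^{-1/P}\dist(y,y')\quad\Longrightarrow\quad M_I(y',\rho')>t.
\end{equation}

\subsection{}\label{keyd}
The argument of \ref{key} does not suffice when $D>1$: an increase of $\rho$ by $\eta$ gains a quantity of order $\eta^D$, and these gains do not add up. We strengthen the induction hypothesis by letting $\rho$ depend on $y$.

Put $R_I=\frac12(|I|^s/4)^{1/P}$. Since $s(1+D/P)=1$,
\begin{equation}\label{scale}
|I|^sR_I^D\ge8^{-D}|I|.
\end{equation}
We call a real function $\tau$ on $\R^d$ \emph{$I$-slow} if $|\tau(y)-\tau(y')|\le\dist(y,y')/R_I$ for all $y,y'$. Such a function is also slow for the two halves of $I$.

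\begin{lemma}
There is a constant $c>0$, depending only on $D$, such that
\begin{equation}\label{keydineq}
\int M_I(y,\tau(y))\,\tau(y)^{-D}\,d\lambda(y)\ge c\,|A\cap I|
\end{equation}
for every dyadic interval $I$ of order at most $n$ and every positive $I$-slow function $\tau$.
\end{lemma}

\begin{proof}
We take
\[
\Lambda=2^DD,\qquad\varepsilon=\frac1{8\Lambda},\qquad c=\frac14\Bigl(\frac\varepsilon{24}\Bigr)^D,
\]
and write $q=|I|^s$, $R=R_I$, $d\mu=\tau^{-D}d\lambda$.

\smallskip
\textbf{i.} Let $T\ge0$ be $I$-slow, and $W=\{T<\tau\}$. We claim that
\begin{equation}\label{slack}
T\ge(1-\beta)\tau,\qquad\text{where }\beta=3\mu(W)^{1/D}/R.
\end{equation}
This is clear off $W$. For $y\in W$ let $u=\tau(y)-T(y)\le\tau(y)$. The open ball with centre $y$ and radius $Ru/2$ lies in $W$, and $\tau\le\frac32\tau(y)$ on it. Hence $\mu(W)\ge\bigl(Ru/(3\tau(y))\bigr)^D$, which says that $u\le\beta\tau(y)$.

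\smallskip
\textbf{ii.} Suppose that $I$ has order $n$. We may assume that $X\cap I=\{x\}$. Take $T(y)=\dist(y,f(x))/R$. Then $M_I(y,\tau(y))=q$ on $W$. As $T$ vanishes at $f(x)$, \eqref{slack} forces $\beta\ge1$. By \eqref{scale}, the integral in \eqref{keydineq} is at least $q(R/3)^D\ge24^{-D}|I|\ge c|I|$.

\smallskip
\textbf{iii.} Now assume the lemma for the two halves of $I$. For $q/4\le t<q/2$ put
\begin{gather*}
T_t(y)=\inf\{\rho+\dist(y,y')/R:\ \Phi(y',\rho)>t\},\\
W_t=\{T_t<\tau\},\qquad\beta(t)=3\mu(W_t)^{1/D}/R,
\end{gather*}
the infimum being over pairs $(y',\rho)$. The function $T_t$ is either nonnegative and $I$-slow, or identically $+\infty$. The sets $W_t$ decrease as $t$ increases. We have
\begin{align}
M_I(y,\tau(y))&>t\quad\text{for }y\in W_t,\label{in}\\
\Phi(y,\rho)&\le t\quad\text{for }\rho\le T_t(y).\label{out}
\end{align}
For \eqref{in}, note that $\Phi(y',\rho)>t$ implies $M_I(y',\rho)>t$ by lemma \ref{setup}\,\textbf{a}, and apply \eqref{cone} with $2t^{-1/P}\le1/R$. For \eqref{out}, note that $\Phi(y,\rho)>t$ implies $T_t(y)<\rho$, by left continuity.

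If $\beta(q/4)\ge\varepsilon$, then by \eqref{in} and \eqref{scale} the integral in \eqref{keydineq} is at least $\frac q4(\varepsilon R/3)^D\ge c|I|$. We assume from now on that $\beta(q/4)<\varepsilon$.

\smallskip
\textbf{iv.} There are $t,t'\in[q/4,q/2)$ such that
\begin{equation}\label{level}
t'=t+\Lambda q\beta(t),\qquad\beta(t')\ge\tfrac12\beta(t).
\end{equation}
We find them by an iteration of De Giorgi's type. Let $t_0=q/4$, $t_{i+1}=t_i+\Lambda q\beta(t_i)$, and stop as soon as $\beta(t_{i+1})\ge\frac12\beta(t_i)$. Until then $\beta(t_i)\le2^{-i}\beta(t_0)$, so all the points constructed are at most
\[
t^*=q/4+2\Lambda q\beta(t_0)<q/2.
\]
If the process stops, we have \eqref{level}. If it does not, then $\beta(t^*)=0$ by monotonicity, and we take $t=t'=t^*$.

\smallskip
\textbf{v.} Write $\beta=\beta(t)$ and $\sigma=\min(\tau,T_t)$. The function $\sigma$ is $I$-slow, and $\sigma\ge(1-\beta)\tau>0$ by \eqref{slack}. Apply the induction hypothesis to $\sigma$ in both halves of $I$, and use \eqref{out} on $W_t$:
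\begin{equation}\label{split}
c|A\cap I|\le\int\Phi(y,\sigma(y))\,\sigma(y)^{-D}d\lambda
\le\int_{W_t^c}\Phi(y,\tau(y))\,d\mu+t(1-\beta)^{-D}\mu(W_t).
\end{equation}
Off $W_t$ we have $\Phi(y,\tau(y))\le t<q/2$ by \eqref{out}. Hence $\Phi(y,\tau(y))\le M_I(y,\tau(y))$ there, by lemma \ref{setup}\,\textbf{a}.

On $W_t$ we use \eqref{in} for both $t$ and $t'$, and then \eqref{level}:
\[
\int_{W_t}M_I(y,\tau(y))\,d\mu\ge t\mu(W_t)+(t'-t)\mu(W_{t'})\ge(t+Dq\beta)\,\mu(W_t).
\]
Since $q\ge2t$ and $D\beta\le\frac12$,
\[
t+Dq\beta\ge t(1+2D\beta)\ge t(1-D\beta)^{-1}\ge t(1-\beta)^{-D}.
\]
So the right-hand side of \eqref{split} is at most $\int M_I(y,\tau(y))\,d\mu$, which proves \eqref{keydineq}.
\end{proof}

\begin{proof}[Proof of theorem 2.7, part \textbf{I}]
Take $I=[0,1)$ and $\tau=1$. The function $M_I(\cdot,1)$ has integral at least $c|A|$. It vanishes outside $B=\{y:\dist(y,f(A))\le\frac12\}$, a bounded set that does not depend on $n$. For every $n$ we thus obtain an admissible set $S_n\subset A$ with $w(S_n)\ge c|A|/\lambda(B)$ and $\var_p(S_n,f)\le1$. Apply lemma \ref{adm}.
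\end{proof}

\subsection{}\label{stairs}
\begin{proof}[Proof of theorem 2.7, part \textbf{II}]
We follow \cite{E}. Fix $V,\eta>0$, and consider the continuous functions $F$ such that $\var_p(E,F)\le V$ implies $\cH^h_\infty(E)<\eta$. By Baire's theorem it is enough to show that they contain a dense open set.

Let $g$ be continuous and $a>0$. For small $\delta$ put $m=\lceil\delta^{-1/(p+d)}\rceil\le2\delta^{-1/(p+d)}$. Cut $[0,1]$ into \emph{cells} of length $\delta$, and group them into \emph{blocks} of $m^d$ consecutive cells; the last cell and the last block may be shorter. There are at most $2\delta^{-s}$ blocks, each of length at most $2^d\delta^s$.

To the cells of the block that begins at $b$, assign distinct values $g(b)+a\zeta/m$, with $\zeta\in\{0,\dots,m-1\}^d$. Make the resulting step function continuous by linear interpolation on short intervals $J_i$ around its jumps, chosen so that $\sum h(|J_i|)<\eta/2$. Call the new function $F_0$. If $\delta$ is small, $\|F_0-g\|_\infty\le(1+\sqrt d)a$.

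Let $\|F-F_0\|_\infty<a/(4m)$ and $\var_p(E,F)\le V$. Suppose that $E\setminus\bigcup J_i$ meets $N$ cells, and choose a point of this set in each of them. At two chosen points of the same block, the values of $F$ differ by at least $a/(2m)$. Hence $(N-2\delta^{-s})\bigl(a/(2m)\bigr)^p\le V$, and so
\[
N\le C\delta^{-s},\qquad C=2+(4/a)^pV.
\]
Therefore $\cH^h_\infty(E)<\eta/2+Ch(\delta)\delta^{-s}$. The constant $C$ does not depend on $\delta$, and there are arbitrarily small $\delta$ for which the last term is less than $\eta/2$.
\end{proof}

\section{H\"older restrictions}

\subsection{The critical measure.}

\begin{theorem}
\textbf{I}: Let $0<\alpha<1/d$. For every measurable $f\colon[0,1]\to\R^d$ there is a closed set $E$ such that $\cH^{1-d\alpha}(E)>0$ and $f|_E\in\Lip_\alpha$.

\textbf{II}: Let $0<\alpha<1$, and let $h$ be a determining function such that $\liminf_{t\to0}h(t)/t^{1-\alpha}=0$. For a typical continuous $F\colon[0,1]\to\R$, every set $E$ with $F|_E\in\Lip_\alpha$ has $\cH^h(E)=0$.
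\end{theorem}

\subsection{}
Part \textbf{I} follows from theorem 2.7 by a covering argument of the kind used in \cite[Lemma 4.1]{BP}, where it is adapted from \cite{ABPR}.

\begin{proof}[Proof of theorem 3.1, part \textbf{I}]
Let $p=1/\alpha-d$, so that $s=p/(p+d)$ satisfies $s=1-d\alpha=p\alpha$. The proof of theorem 2.7 gives a closed set $E_0$ on which $f$ is continuous, with $\var_p(E_0,f)\le1$, and a nonzero measure $\nu$ on $E_0$ satisfying \eqref{frost}.

For $C>0$, let $B$ be the set of $x\in E_0$ for which there is $x'\in E_0$ with
\[
|f(x)-f(x')|^p>C|x-x'|^s.
\]
It is relatively open in $E_0$. Attach to each $x\in B$ the closed interval with centre $x$ and radius $|x-x'|$. By Vitali's lemma, there is a countable disjoint subfamily of these intervals, with centres $x_i$, whose fivefold enlargements cover $B$. Then
\[
\nu(B)\le\sum_i4\bigl(10|x_i-x'_i|\bigr)^s\le\frac{40}C\sum_i|f(x_i)-f(x'_i)|^p\le\frac{40}C,
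\]
the last step because the intervals are disjoint.

For large $C$ the closed set $E=E_0\setminus B$ has $\nu(E)>0$, and hence $\cH^s(E)>0$. On $E$ we have $|f(x)-f(x')|\le C^{1/p}|x-x'|^\alpha$.
\end{proof}

\begin{remark}
Take $d=1$ and $\alpha=1/2$, so that $p=1$. The proof shows that every measurable real-valued function is both $\Lip_{1/2}$ and of bounded variation on one closed set of positive $\frac12$-dimensional measure.
\end{remark}

\subsection{}
\begin{proof}[Proof of theorem 3.1, part \textbf{II}]
Use the construction of \ref{stairs} with $d=1$ and $p=1/\alpha-1$, so that $s=1-\alpha$ and $m\le2\delta^{-\alpha}$. In each block, assign the values $\zeta=0,1,2,\dots$ to the cells from left to right.

Let $\|F-F_0\|_\infty<a/(4m)$, and let $F|_E$ satisfy the H\"older condition with constant $V$. If $E\setminus\bigcup J_i$ meets two cells of the same block whose indices differ by $j\ge1$, then
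\[
\frac{ja}{2m}\le V(2j\delta)^\alpha,\qquad\text{so that}\qquad j^{1-\alpha}\le\frac{8V}a.
\]
Thus $E\setminus\bigcup J_i$ meets at most $C\delta^{-s}$ cells, with $C$ independent of $\delta$. The proof ends as in \ref{stairs}.
\end{proof}

Part \textbf{II} of theorem 2.1 is stronger than its counterparts in theorems 2.7 and 3.1, where the exceptional function depends on $h$. This suggests two problems.

\medskip
\noindent\textbf{Question.} Let $d\ge2$. Is there a continuous $F\colon[0,1]\to\R^d$ such that $\cH^{1/(d+1)}(E)<\infty$ whenever $F\in BV(E)$?

\medskip
\noindent\textbf{Question.} Let $0<\alpha<1$. Does every continuous real-valued function have a $\Lip_\alpha$ restriction to some set of infinite $\cH^{1-\alpha}$-measure?

\end{document}
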